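\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\sphere}{\mathbb S^3}
\newcommand{\pair}{(\sphere,V)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sym}{\mathcal{MCG}(\sphere,V)}
\newcommand{\pSym}{\mathcal{MCG}_+(\sphere,V)}
\newcommand{\DV}{\mathcal D(V)}

\title[Unique decomposition along parallel disks]{On unique decomposition of knotted handlebodies along any number of parallel disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study decomposing spheres that meet a knotted handlebody in $n$ parallel disks. Uniqueness theorems for such spheres were known for $n\leq 3$. We prove that the disks are unique for every $n$ and in every genus: if the exterior is $\partial$-irreducible, then all these spheres, for all $n$ at once, meet the handlebody in copies of members of a single system of disjoint disks. A version of this holds for arbitrary handlebody-knots. The spheres themselves are shown not to be unique for any $n\geq 4$. Applications are given to canonical spines, to handlebody-knots with homeomorphic exteriors, and to symmetry.
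\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By Schubert's theorem \cite{Schu}, the prime summands of a knot do not depend on the spheres used to find them. Suzuki \cite{Suz} and Motohashi \cite{Moto} proved analogues for spatial graphs, using spheres that meet the graph in at most three points. Knotted handlebodies present a further difficulty. A handlebody of genus at least two has infinitely many spines, and two decomposing spheres might belong to different spines. A uniqueness theorem must therefore begin by showing that the spheres cut the handlebody along compatible disks.

This has been done for spheres that meet the handlebody in a small number of parallel disks. Tsukui \cite{Tsu} treated one disk in genus two. Ishii-Kishimoto-Ozawa \cite{IKO} and Koda-Ozawa \cite{KO} treated two disks. Bellettini-Paolini-Wang \cite{BPW} formulated the problem for $n$ parallel disks, solved it for $n=3$, and used the solution to compute symmetry groups. Their proof lists the ways in which two pairs of pants can intersect, and so is tied to the value of $n$. Here we treat all $n\geq 2$ together.

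\subsection*{Preliminaries}
A \emph{handlebody-knot} $\pair$ is a handlebody $V$ in the oriented $3$-sphere. Its genus $g$ is assumed to be at least two, and its exterior is $E(V)=\overline{\sphere-V}$. A \emph{meridian} is an essential simple closed curve in $\partial V$ that bounds a disk in $V$. Two curves \emph{cross} if they cannot be isotoped to be disjoint.

Following \cite{BPW}, a \emph{$P_n$-sphere} is a sphere $S$ that meets $V$ in $n$ mutually parallel essential disks, such that $S\cap E(V)$ is incompressible and not $\partial$-parallel. We call $S\cap E(V)$ a \emph{$P_n$-surface}, and the isotopy class of its boundary curves its \emph{slope}. A \emph{$P$-slope} is the slope of a $P_n$-surface for some $n\geq 2$. A \emph{$P_n$-system} is a set of disjoint, pairwise non-parallel $P_n$-surfaces.

The parity of $n$ matters. If $n$ is odd, then cutting $V$ along a disk with the given slope yields a split handlebody-link. A disk with this property is called \emph{splitting}. If $n$ is even, then the sphere bounds a ball in which a single handle of $V$ is tied into an essential tangle with $n/2$ strings.

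\subsection*{Main Results}
Our main theorem says that the slopes of all $P_n$-spheres are compatible.

\begin{theorem}[Theorem \ref{thm:unique}, Corollary \ref{cor:refill}]\label{intro:unique}
Suppose $E(V)$ is $\partial$-irreducible. Then no two $P$-slopes cross. Hence the disks bounded by the $P$-slopes form a system $\DV$ of at most $3g-3$ disjoint disks, which is canonical up to isotopy, and every $P_n$-sphere, for every $n$, meets $V$ in parallel copies of a member of $\DV$.

Moreover, cutting $V$ along any disk whose boundary crosses a $P$-slope yields a handlebody-knot or handlebody-link with irreducible, $\partial$-irreducible exterior.
\end{theorem}

No assumption on annuli or tori is made. The assumption on disks can be removed as well. By Bonahon \cite[Theorem 2.1]{Bon}, $E(V)$ contains a compression body $C$ with $\partial_+C=\partial V$, unique up to isotopy, such that the \emph{core} $\overline{E(V)-C}$ is $\partial$-irreducible.

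\begin{theorem}[Theorem \ref{thm:core}]\label{intro:core}
Let $\pair$ be any handlebody-knot. Every $P$-slope is homotopic in $C$ to an essential simple closed curve on the boundary of the core, unique up to isotopy. No two of the resulting curves cross.
\end{theorem}

For $n=3$ more is true: by \cite[Theorem 1.1]{BPW}, a maximal $P_3$-system is unique up to isotopy if the exterior is $\partial$-irreducible and $V$ is $2$-indecomposable. Both conditions hold when $\pair$ is \emph{hyperbolic}, that is, when $E(V)$ contains no essential disk, annulus or torus. We show that $n=3$ is the last case of this kind, so that in general it is the disks, and not the spheres, that are unique.

\begin{theorem}[Theorem \ref{thm:spheres}]\label{intro:spheres}
For every $n\geq 4$, some hyperbolic genus two handlebody-knot has two non-isotopic maximal $P_n$-systems.
\end{theorem}

The disks suffice for many purposes. They give a unique factorization along splitting disks and, when there are enough of them, a canonical spine (Corollaries \ref{cor:factors}, \ref{cor:spine} and \ref{cor:genustwo}). In particular, $V$ has a canonical tree dual to its splitting disks, whose leaves we call \emph{ends}. Let $\Sym$ be the mapping class group of the pair and $\pSym$ its orientation-preserving subgroup. The next result extends to all odd $n$ the upper bound in \cite[Theorem 1.3]{BPW} and the orientation-preserving part of \cite[Theorem 1.4]{BPW}.

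\begin{theorem}[Theorem \ref{thm:symmetry}]\label{intro:symmetry}
Suppose $E(V)$ is $\partial$-irreducible and $V$ has a $P_n$-sphere with $n$ odd. Then the order of every finite subgroup of $\pSym$ divides the number of ends. If $g=2$, every finite subgroup of $\Sym$ embeds in $\Z_2\oplus\Z_2$.
\end{theorem}

We also determine all handlebody-knots that share their exterior with a given genus two handlebody-knot having a $P_n$-sphere with $n\geq 3$ odd (Theorem \ref{thm:exterior}).

For odd $n$, attaching a $2$-handle to $E(V)$ along the slope produces a reducible manifold, so this part of Theorem \ref{intro:unique} is related to work on degenerating handle additions. Scharlemann-Wu \cite{SW} compared reducible with $\partial$-reducible handle additions. Zhang-Qiu-Li \cite{ZQL} bounded the intersection number of two separating reducing slopes on a simple manifold, and Guo \cite{Guo} recently proved that it is zero. Guo's theorem gives the disjointness in Theorem \ref{intro:unique} when $\pair$ is hyperbolic and both spheres meet $V$ in an odd number of disks. In genus two, the odd case is contained in work of Scharlemann \cite{Sch} and Taylor \cite{Tay}. These results do not apply to even $n$, where the handle addition need not degenerate at all and may be hyperbolic; see the example after Theorem \ref{thm:spheres}.

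Our proof does not distinguish the parities. We regard one slope $\beta$ as a knot in $\sphere$. A $P_n$-surface with slope $\beta$ is then a longitudinal planar surface in the exterior of this knot, while a decomposing sphere crossing $\beta$ gives a meridional one. This puts us in the setting of the combinatorial theorem behind the Gordon-Luecke solution of the knot complement problem \cite{GL}, which is our main outside input. Gordon-Reid \cite{GR} applied that theorem to tangle decompositions of knots. Our control of $\partial$-compressions in Proposition \ref{prop:parallel} resembles Taylor's treatment of suitably embedded surfaces \cite[Section 3]{Tay}.

\subsection*{Conventions}
Manifolds are compact, orientable and piecewise linear. Surfaces in a $3$-manifold are properly embedded unless the context indicates otherwise. Properly embedded disks count as incompressible, so that a surface other than a sphere is incompressible exactly when it is $\pi_1$-injective. If $\alpha$ is a curve in $\partial M$, then $M[\alpha]$ is the result of attaching a $2$-handle along $\alpha$. When a manifold is cut along a disk, the two copies of the disk are called \emph{scars}. Two handlebody-knots are \emph{equivalent} if an orientation-preserving homeomorphism of $\sphere$ takes one to the other.

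\section{Unique decomposition theorem}\label{sec:unique}

Theorem \ref{intro:core} requires a slightly more general setting. In this section $M\subset\sphere$ is a compact connected $3$-manifold whose boundary $F$ is connected and of positive genus. We put $V=\overline{\sphere-M}$, and we do not require $V$ to be a handlebody. Since $V$ is connected, $M$ is irreducible. Meridians are defined as before. Any two meridians have algebraic intersection number zero, since both are null-homologous in $V$.

A \emph{$P$-surface} is a connected incompressible planar surface $Q\subset M$ whose boundary consists of at least two cores of an annulus $A\subset F$, such that the core $\beta$ of $A$ is a meridian and $Q$ is not parallel into $A$. Every $P_n$-surface with $n\geq 2$ is a $P$-surface. We fix $Q$, $A$ and $\beta$ as in this definition.

\subsection{Arc configuration}\label{subsec:arcs}
We use the following theorem.

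\begin{theorem}[Gordon-Luecke, Parry]\label{thm:GL}
Let $X$ be an irreducible $3$-manifold whose boundary is a torus. Let $Q_1,Q_2\subset X$ be transverse connected planar surfaces with non-empty boundaries of distinct slopes $r_1,r_2$, such that $\partial Q_1$ and $\partial Q_2$ intersect minimally. Suppose that no circle of $Q_1\cap Q_2$ bounds a disk in either surface, and that no arc of $Q_1\cap Q_2$ is $\partial$-parallel in either surface. Then one of the Dehn fillings $X(r_1)$, $X(r_2)$ has a connected summand whose first homology is finite and non-zero.
\end{theorem}

Indeed, by \cite[Proposition 2.0.1]{GL}, either one intersection graph contains a Scharlemann cycle or the other represents all types. The first alternative gives a lens space summand. The second gives the stated summand by Parry's theorem \cite{Par} and \cite[Section 3]{GL}. See \cite[Theorems 4.1, 4.3 and Section 5]{Gor} for an account in the generality above. The surfaces are not required to be incompressible and $X$ may be a solid torus, which is the case we need.

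\begin{lemma}\label{lm:inner}
There is no disk $E\subset M$ with $\partial E=a\cup b$ such that $a=E\cap Q$ is an arc and $b=E\cap F$ is an arc in $A$ joining distinct components of $\partial Q$.
\end{lemma}
\begin{proof}
The arc $b$ would span an annulus $A_1\subset A$ between two adjacent components of $\partial Q$. Two parallel copies of $E$, together with $A_1$ cut along $b$ and pushed into $M$, form a disk $D$ with $D\cap Q=\partial D$. Here $\partial D$ is the frontier in $Q$ of a neighborhood of $a\cup\partial A_1$. By incompressibility $\partial D$ bounds a disk $D'\subset Q$, so $Q$ is an annulus. The sphere $D\cup D'$ bounds a ball in $M$, so $Q$ is parallel to $A_1$, a contradiction.
\end{proof}

The next proposition is the key step. It does not assume that $F$ is incompressible.

\begin{proposition}\label{prop:key}
Let $R\subset M$ be a connected incompressible planar surface with boundary components $c_1,\dots,c_r$, where $r\geq 1$. Suppose that
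\begin{enumerate}
\item $\partial R\cap A$ is a non-empty union of spanning arcs of $A$, each meeting each component of $\partial Q$ once;
\item each of $c_2,\dots,c_r$ is a meridian that meets $A$.
\end{enumerate}
Then there is a disk $E\subset M$ with $\partial E=a\cup b$ such that $a=E\cap R$ is an arc and $b=E\cap F$ is an arc in $\partial Q$.
\end{proposition}
\begin{proof}
Both surfaces are incompressible and $M$ is irreducible. So we may isotope $Q$, fixing $\partial Q$, until it is transverse to $R$ and no circle of $Q\cap R$ bounds a disk in $Q$ or in $R$. If some arc of $Q\cap R$ is $\partial$-parallel in $Q$, then an outermost one cuts off the required disk. We assume there is no such arc and derive a contradiction.

Take a collar $F\times[0,2]\subset V$ with $F=F\times\{0\}$, and set
\[
N=A\times[0,1],\qquad X=\overline{\sphere-N}.
\]
Parallel copies of $\beta$ bound disjoint disks in $V$. Thus $N$ is an unknotted solid torus, and $Q$ is a planar surface in the solid torus $X$ whose boundary consists of preferred longitudes of $N$.

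Choose disjoint disks $D_2,\dots,D_r\subset V$ such that $D_i$ is bounded by $c_i$ and meets the collar in $c_i\times[0,2]$. Let $D_1$ be the annulus $c_1\times[0,2]$. Then
\[
\hat R=R\cup D_1\cup\dots\cup D_r
\]
is a disk in $\sphere$ whose boundary misses $N\cup Q$. It meets $N$ in the meridian disks $s\times[0,1]$, where $s$ runs over the arcs of $\partial R\cap A$. We call these rectangles \emph{vertices}. Put $R'=\hat R\cap X$, so that $R'\cap Q=R\cap Q$.

\smallskip
\textbf{Claim: no circle of $R\cap Q$ bounds a disk in $R'$, and no arc of $R\cap Q$ is $\partial$-parallel in $R'$.}

Suppose a component of $R\cap Q$ cuts off a disk $G$ from $R'$. Then $G\cap\partial R'$ is either empty or an arc in the boundary of a single vertex. Let $D_i'$ be the closure of $D_i-N$. It is connected and disjoint from $Q$, so it either lies in $G$ or misses $G$. It contains the three sides other than $s$ of every vertex $s\times[0,1]$ in $D_i$.

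Now $D_1'\not\subset G$, because $D_1'$ contains $\partial\hat R$. For $i\geq 2$, the meridian $c_i$ meets $\beta$ with algebraic intersection number zero, hence at least twice. So $D_i'$ meets two different vertices, and again $D_i'\not\subset G$. It follows that $G\subset R$. By our first isotopy, $G$ is not bounded by a circle of $R\cap Q$. Hence $G$ is cut off by an arc, and $G\cap\partial R'$ lies in one spanning arc $s$ of $A$. An outermost arc of $Q\cap G$ then cuts off a disk of the kind excluded by Lemma \ref{lm:inner}. This proves the claim.

\smallskip
Let $S$ be the boundary of a thin product neighborhood $\hat R\times[-1,1]$ of $\hat R$ in $\sphere$, chosen so that $N$ and $Q$ meet it vertically. The sphere $S$ meets $N$ in two copies of each vertex, and it meets $Q$ in two parallel copies of $R\cap Q$. Put $S'=S\cap X$. Each component of $\partial S'$ is a meridian of $N$ and meets each component of $\partial Q$ once.

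A disk cut off from $S'$ by a component of $S'\cap Q$ either lies in one of the two copies of $R'$ or contains the other copy. The first is excluded by the claim. The second is impossible because there is at least one vertex. By assumption, no component of $S'\cap Q$ cuts off a disk from $Q$ either. So Theorem \ref{thm:GL} applies to $S'$ and $Q$. The two Dehn fillings are $\sphere$ and $\mathbb S^1\times\mathbb S^2$, and both have torsion-free first homology. This is the desired contradiction.
\end{proof}

Our first consequence extends, for a single surface, the statement on disks in \cite[Theorem 1.2]{BPW} to all $n$.

\begin{corollary}\label{cor:disk}
If $F$ is compressible in $M$, then it has a compressing disk disjoint from $Q\cup A$.
\end{corollary}
\begin{proof}
Let $R$ be a compressing disk whose boundary meets $\beta$ in the least possible number of points. If this number is positive, Proposition \ref{prop:key} with $r=1$ gives a disk $E$. Surgery of $R$ along $E$ yields two disks, each meeting the component of $\partial Q$ that contains $b$ in fewer points than $R$ does. At least one of them is a compressing disk, contrary to minimality. So we may take $\partial R$ disjoint from $A$. Circles of $R\cap Q$ are then removed by an isotopy, since $Q$ is incompressible and $M$ is irreducible.
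\end{proof}

\begin{corollary}\label{cor:bcomp}
Suppose $F$ is incompressible in $M$. Let $R\subset M$ be a connected incompressible planar surface with $r\geq 2$ boundary components, at least $r-1$ of which are meridians crossing $\beta$. Then $R$ is $\partial$-compressible.
\end{corollary}
\begin{proof}
Put $\partial R$ in minimal position with $\beta$, and let $E$, $a$, $b$ be given by Proposition \ref{prop:key}. Suppose $a$ cuts off a disk $E'$ from $R$. Then $E\cup E'$ is a properly embedded disk in $M$, so its boundary bounds a disk in $F$. This disk is a bigon between $\partial R$ and a copy of $\beta$, which contradicts minimal position. Hence $a$ is essential in $R$.
\end{proof}

\subsection{Uniqueness of decomposition}\label{subsec:unique}
A $P_n$-surface may well be $\partial$-compressible, so Corollary \ref{cor:bcomp} does not yet prove the theorem. We need a class of surfaces that is stable under $\partial$-compression.

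Let $\alpha$ be a meridian that crosses $\beta$. Since their algebraic intersection number is zero, $F$ has genus at least two. Let $D_\alpha\subset V$ be a disk bounded by $\alpha$, and let $W$ be a regular neighborhood of $F\cup D_\alpha$ in $V$. We call a curve in $F$ \emph{$\alpha$-trivial} if it is null-homotopic in $W$. We shall use repeatedly the following observation:
\begin{itemize}
\item[($*$)] if all but one of the boundary curves of a connected planar subsurface of $F$ are $\alpha$-trivial, then so is the last one.
\end{itemize}

\begin{lemma}\label{lm:trivial}
Every essential $\alpha$-trivial simple closed curve $\gamma\subset F$ is a meridian that crosses $\beta$.
\end{lemma}
\begin{proof}
By Dehn's lemma $\gamma$ bounds a disk $D\subset W$, so it is a meridian. We recall the standard description of such disks. Put $\gamma$ in minimal position with $\alpha$, and remove circles from $D\cap D_\alpha$. Cutting $W$ along $D_\alpha$ gives a product $\Sigma\times[0,1]$, with two scars $D^\pm$ in $\Sigma=\Sigma\times\{0\}$.

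Suppose $D\cap D_\alpha\neq\emptyset$. The boundary of an outermost subdisk of $D$ is inessential in $\Sigma$. Thus some arc of $\gamma$ has both ends on one scar, say $D^+$, and cuts off a disk from $\overline{\Sigma-D^+}$. By minimal position this disk contains $D^-$, and every arc of $\gamma$ with one end on $D^-$ has its other end on $D^+$. Then $D^+$ carries more ends than $D^-$, which is absurd.

So $D$ misses $D_\alpha$, and $\gamma$ bounds a disk in $\Sigma$ containing one or both scars. In the first case $\gamma$ is isotopic to $\alpha$ and crosses $\beta$. In the second case $\gamma$ bounds a once-punctured torus $T\subset F$ containing $\alpha$. If $\beta$ could be isotoped off $\gamma$, it would lie in $T$, since it crosses $\alpha$. But crossing curves in a once-punctured torus have non-zero algebraic intersection number.
\end{proof}

\begin{proposition}\label{prop:parallel}
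Suppose $F$ is incompressible in $M$ and $\alpha$ is a meridian crossing $\beta$. Let $R\subset M$ be a connected incompressible planar surface with non-empty boundary, such that at most one component of $\partial R$ is not $\alpha$-trivial. Then $R$ is $\partial$-parallel.
\end{proposition}
\begin{proof}
We induct on $r=|\partial R|$. Disks in $M$ are $\partial$-parallel, so let $r\geq 2$. Then all components of $\partial R$ are essential in $F$. By Lemma \ref{lm:trivial} and Corollary \ref{cor:bcomp}, $R$ is $\partial$-compressible along an essential arc $a$. Let $R^*$ be the result of the $\partial$-compression. Its components are incompressible and planar, and each has fewer than $r$ boundary components. We show that all of them are $\partial$-parallel. Note that the three curves involved in the $\partial$-compression, old and new, bound a pair of pants in $F$.

Suppose $a$ joins two different components of $\partial R$. Then $R^*$ is connected. By ($*$), at most one of its boundary components is not $\alpha$-trivial, so $R^*$ is $\partial$-parallel by induction.

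Suppose both ends of $a$ lie on one component $c$. Then $R^*=R_1\sqcup R_2$, and $c$ is replaced by curves $c_1\subset\partial R_1$ and $c_2\subset\partial R_2$. If all components of $\partial R-c$ are $\alpha$-trivial, then the induction hypothesis applies to both $R_1$ and $R_2$. Otherwise $c$ is $\alpha$-trivial, and we may assume that the exceptional component of $\partial R$ lies in $R_2$. Then $R_1$ is $\partial$-parallel by induction. By ($*$), applied to the subsurface parallel to $R_1$, the curve $c_1$ is $\alpha$-trivial. By ($*$), applied to the pair of pants bounded by $c,c_1,c_2$, so is $c_2$. Hence $R_2$ is also $\partial$-parallel by induction.

The $\partial$-compression pushes a band of $R$ into $F$, and the rest of $R$ becomes $R^*$. Since every component of $R^*$ is $\partial$-parallel, $R$ is homotopic into $F$ relative to $\partial R$. An incompressible surface in an irreducible manifold that is homotopic in this way into an incompressible boundary component is $\partial$-parallel \cite[Lemma 5.3]{Wal}.
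\end{proof}

\begin{theorem}\label{thm:unique}
If $F$ is incompressible in $M$, then the slopes of any two $P$-surfaces do not cross.
\end{theorem}
\begin{proof}
Suppose a $P$-surface $P$ has a slope $\alpha$ that crosses $\beta$. By Proposition \ref{prop:parallel}, $P$ is parallel to a connected planar subsurface of $F$ bounded by parallel copies of $\alpha$. As $F$ has genus at least two, this subsurface is an annulus inside the annulus that carries $\partial P$. This contradicts the definition of a $P$-surface.
\end{proof}

Now let $V$ be a handlebody with $\partial$-irreducible exterior. The geodesic representatives of the $P$-slopes in a hyperbolic metric on $\partial V$ are pairwise disjoint, so there are at most $3g-3$ of them. They bound a system $\DV$ of disjoint disks in $V$, unique up to isotopy. There is no $P_1$-sphere in this case, so the first part of Theorem \ref{intro:unique} follows. The second part is the next corollary, since $M[\alpha]$ is the exterior of $V$ cut along $D_\alpha$.

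\begin{corollary}\label{cor:refill}
If $F$ is incompressible in $M$ and the meridian $\alpha$ crosses $\beta$, then $M[\alpha]$ is irreducible and $\partial$-irreducible.
\end{corollary}
\begin{proof}
Otherwise choose an essential sphere or disk in $M[\alpha]$ that meets the $2$-handle in the least number of copies of its core. Its intersection $R$ with $M$ is an incompressible planar surface, and $\partial R\neq\emptyset$ because $M$ is irreducible. By Proposition \ref{prop:parallel}, $R$ is $\partial$-parallel.

In the case of a sphere, $R$ is then an annulus parallel into the attaching annulus, and the sphere bounds a ball. In the case of a disk, its boundary is $\alpha$-trivial by ($*$). This curve is then inessential in $\partial M[\alpha]$, because the components of $\partial M[\alpha]$ are incompressible in $W$. Both conclusions are contradictions.
\end{proof}

Finally we remove the hypothesis on $F$.

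\begin{theorem}\label{thm:core}
Let $\pair$ be a handlebody-knot, $C\subset E(V)$ its characteristic compression body, and $M_0=\overline{E(V)-C}$. Every $P$-slope $\beta$ is homotopic in $C$ to an essential simple closed curve $\bar\beta\subset\partial M_0$, unique up to isotopy. No two such curves cross.
\end{theorem}
\begin{proof}
Let $Q$ be a $P$-surface in $M=E(V)$ with slope $\beta$. If $F$ is compressible, cut $M$ along the disk given by Corollary \ref{cor:disk}, and let $M'$ be the component containing $Q$. Its boundary is connected and has smaller genus than $F$. The curve $\beta$ is essential in $\partial M'$, because $Q$ is incompressible and is not a disk. It also bounds a disk in $V\subset\overline{\sphere-M'}$. Thus $Q$ is a $P$-surface in $M'$. Repeating this, we arrive at a $\partial$-irreducible manifold $M_1$ in which $Q$ is a $P$-surface.

Cut the remaining pieces along disks until each is a ball or is $\partial$-irreducible. Discard the balls and remove a boundary collar from the other pieces. The result is a copy of the core, so by the uniqueness of $C$ we may assume, after an isotopy of $E(V)$, that it equals $M_0$. Hence $\beta$ is homotopic in $C$ to a curve $\bar\beta$ that is the slope of a $P$-surface in a component of $M_0$.

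Since $C$ is obtained from $\partial M_0\times[0,1]$ by attaching $1$-handles, essential curves in $\partial M_0$ that are homotopic in $C$ are homotopic in $\partial M_0$. This gives the uniqueness of $\bar\beta$. The last assertion follows from Theorem \ref{thm:unique}, applied to each component of $M_0$.
\end{proof}

\section{Topology of $P_n$-decomposable handlebody-knots}\label{sec:topology}

From now on $V$ is a handlebody.

\subsection{Factors and spines}

\begin{lemma}\label{lm:odd}
Suppose $E(V)$ is $\partial$-irreducible. An essential disk $D\subset V$ is splitting if and only if $\partial D$ is the slope of a $P_n$-surface with $n$ odd.
\end{lemma}
\begin{proof}
Suppose a sphere meets $V$ in an odd number of level disks of a product neighborhood $D\times[0,1]$. Then it separates $D\times\{0\}$ from $D\times\{1\}$. So $V$ cut along $D$ has two components, and they are separated by the sphere.

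Conversely, let $D$ be splitting. Among the spheres that separate the two components, choose one that meets $D\times[0,1]$ in the least number $n$ of level disks. Then $n$ is odd, and $n\neq 1$ by $\partial$-irreducibility. A compression in $E(V)$ would give two spheres, each with fewer disks, and one of them would still separate the two components. So the punctured sphere is incompressible. It is not $\partial$-parallel, since it has at least three parallel boundary curves.
\end{proof}

\begin{corollary}\label{cor:factors}
Suppose $E(V)$ is $\partial$-irreducible. Then the splitting disks of $V$ form a subsystem of $\DV$ whose dual graph is a tree. They cut $V$ into handlebodies $V_1,\dots,V_k$, possibly of genus zero, any two of which are separated by a sphere disjoint from $V_1\cup\dots\cup V_k$. The tree, labeled by the types of $(\sphere,V_i)$, is an invariant of $\pair$. Every presentation of $V$ as a split union of two handlebodies of positive genus joined by a $1$-handle comes from an edge of this tree.
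\end{corollary}
\begin{proof}
The first assertion follows from Lemma \ref{lm:odd} and Theorem \ref{thm:unique}, since splitting disks separate $V$. Two factors lie on opposite sides of some edge, and a splitting sphere for that edge separates them. The remaining assertions hold because the system consists of all splitting disks.
\end{proof}

\begin{corollary}\label{cor:spine}
Suppose $E(V)$ is $\partial$-irreducible and every component of $V$ cut along $\DV$ is a ball or a solid torus with exactly one scar. Then $V$ has a canonical spine. Two such handlebody-knots are equivalent if and only if their canonical spines are equivalent spatial graphs.
\end{corollary}
\begin{proof}
A solid torus with one scar has, up to isotopy, a unique meridian disk disjoint from the scar. Adding these disks to $\DV$ gives a canonical system that cuts $V$ into balls, and we take the dual spine. An equivalence of handlebody-knots respects these systems up to isotopy, and hence the spines. The converse follows by taking regular neighborhoods.
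\end{proof}

In genus two no hypothesis on the exterior is needed.

\begin{corollary}\label{cor:genustwo}
Suppose $g=2$ and $V$ has a separating $P$-slope $\beta$. Then $E(V)$ is $\partial$-irreducible, $\beta$ is the only separating $P$-slope, and the handcuff spine determined by $\beta$ is an invariant of $\pair$.
\end{corollary}
\begin{proof}
If $E(V)$ were $\partial$-reducible, then by Corollary \ref{cor:disk} one of the two once-punctured tori bounded by $\beta$ would be compressible in $E(V)$. Then $\beta$ would bound a disk in $E(V)$, contradicting the incompressibility of the $P$-surface. Distinct essential separating curves on a genus two surface cross, so Theorem \ref{thm:unique} gives the uniqueness of $\beta$. The spine is obtained as in Corollary \ref{cor:spine}.
\end{proof}

\subsection{Non-uniqueness of the spheres}
Call a $3$-manifold other than a ball \emph{simple} if it is irreducible, $\partial$-irreducible, anannular and atoroidal. We use two results of Myers \cite[Theorem 1.1 and Lemma 2.1]{Mye}.
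\begin{itemize}
\item[(M1)] A non-empty proper $1$-manifold in a connected $3$-manifold, meeting every boundary sphere at least twice, is homotopic relative to its boundary to one with simple exterior.
\item[(M2)] Let two simple manifolds with boundary be glued along a connected surface $R$ with $\chi(R)<0$, such that $\partial R$ is essential in both boundaries. Then the union is simple.
\end{itemize}
In (M2) the surface $R$ is incompressible in the union. It is also $\partial$-incompressible, since a $\partial$-compressing disk would be a compressing disk for the boundary of one of the two pieces.

\begin{theorem}\label{thm:spheres}
For every $n\geq 4$ there is a hyperbolic genus two handlebody-knot with two $P_n$-surfaces $P,P'$ that cannot be isotoped to be disjoint. Consequently it has two non-isotopic maximal $P_n$-systems.
\end{theorem}
\begin{proof}
Take two spheres $S,S'\subset\sphere$ that meet transversely in one circle $c$. They divide $\sphere$ into balls $B_1,\dots,B_4$, numbered cyclically, and we put $\Delta_i=B_i\cap B_{i+1}$. Thus $S=\Delta_1\cup\Delta_3$ and $S'=\Delta_2\cup\Delta_4$. Mark two points on each of $\Delta_1,\Delta_2$ and $n-2$ points on each of $\Delta_3,\Delta_4$.

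The graph with a vertex for each ball and an edge for each marked point has degrees $n,4,n,2n-4$. It therefore has an Euler trail that starts at $B_1$ and ends at $B_3$ if $n$ is odd, or at $B_1$ if $n$ is even. Choose disjoint solid tori $U_1,U_2$ in the interiors of the initial and final balls. Join them by an arc $\tau$ that follows the trail and crosses $S\cup S'$ exactly at the marked points. By (M1), we may choose the subarcs of $\tau$ so that the exterior $X_i$ of $U_1\cup U_2\cup\tau$ in $B_i$ is simple for each $i$. Let $V$ be the union of $U_1$, $U_2$ and a thin neighborhood of $\tau$. Put $R_i=\Delta_i\cap E(V)$, so that $\chi(R_i)<0$.

Each boundary curve of $R_i$ has marked points on both of its sides in $\partial B_i$. In $\partial X_i$ it is therefore either non-separating or has positive genus on both sides, so it is essential. The same holds in $\partial X_{i+1}$. By (M2), $X_1\cup X_2$ and $X_3\cup X_4$ are simple. By the same argument, so is their union $E(V)$ along $P'=R_2\cup R_4$, and $P'$ is incompressible. By symmetry $P=R_1\cup R_3$ is incompressible. Each of them has $n$ boundary curves, all meridians of $\tau$, so both are $P_n$-surfaces.

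Let $\gamma\subset P$ be a closed curve made of an essential arc of $R_1$ and an essential arc of $R_3$, with ends on $c$. The surface $R_1$ is incompressible and $\partial$-incompressible in the $\partial$-irreducible manifold $X_1\cup X_2$. Hence the first arc is not homotopic in $X_1\cup X_2$, relative to its ends, into $P'$. The same holds for the second arc in $X_3\cup X_4$. So $\gamma$ is cyclically reduced of length two in the amalgamated product decomposition of $\pi_1E(V)$ along $\pi_1P'$. It cannot be homotoped off $P'$, and thus $P$ cannot be isotoped off $P'$.

By Kneser-Haken finiteness, each of $P$ and $P'$ belongs to a maximal $P_n$-system. If these systems were isotopic, $P$ could be isotoped off $P'$.
\end{proof}

\subsubsection*{Example}
When $n$ is even, $U_1\cup U_2$ can be a neighborhood of any two-component link in $B_1$. Take a hyperbolic link, and let $\beta$ be the meridian of $\tau$. Then both $E(V)$ and $E(V)[\beta]$ are hyperbolic, so $\beta$ is not a degenerating slope. By hyperbolicity $V$ has no $P_1$- or $P_2$-sphere. It has no $P_m$-sphere with $m$ odd either, since by Corollary \ref{cor:genustwo} its slope would be $\beta$, and the link is not split. Nevertheless, Corollary \ref{cor:genustwo} shows that the spine formed by the link and $\tau$ is an invariant of $\pair$.

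\subsection{Handlebody-knots with homeomorphic exteriors}
Let $g=2$ and let $V$ have a $P_n$-sphere with $n\geq 3$ odd. By Corollary \ref{cor:genustwo} and Lemma \ref{lm:odd}, $V$ is, in a unique way, the union of a split link $L=U_1\cup U_2$ of solid tori and a neighborhood of an arc $\tau$. If $U_i$ is unknotted, its longitude bounds a disk in $E(L)$, and we let $t_i$ be the self-homeomorphism of $E(L)$ that twists once along this disk. If $U_i$ is knotted, let $t_i$ be the identity. Replacing $\tau$ by $t_2^{k_2}t_1^{k_1}(\tau)$ gives a handlebody-knot $V_{k_1,k_2}$ with the same exterior as $V$. Twisting along punctured disks is the source of the infinite families in \cite{Mot} and \cite{BPW}. For the present class it is the only source.

\begin{theorem}\label{thm:exterior}
Let $V$ be as above, and let $V'$ be a handlebody-knot with an orientation-preserving homeomorphism $\phi\colon E(V)\to E(V')$. Then $V'$ is equivalent to some $V_{k_1,k_2}$. In particular, if $U_1$ and $U_2$ are both knotted, then $V'$ is equivalent to $V$.
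\end{theorem}
\begin{proof}
Let $Q$ be the $P_n$-surface, $\beta$ its slope, and $\beta'=\phi(\beta)$. The curve $\beta'$ cuts $\partial V'$ into two once-punctured tori, so its surface framing is zero. As in Proposition \ref{prop:key}, $\phi(Q)$ is a longitudinal planar surface in the exterior of the knot $\beta'$. In the $0$-surgery on $\beta'$ it caps off to a sphere that meets the core of the surgery torus $n$ times, and is therefore non-separating. Since $0$-surgery on a non-trivial knot is irreducible \cite[Corollary 8.3]{Gab}, $\beta'$ is unknotted.

Suppose $\beta'$ is not a meridian of $V'$. Then both once-punctured tori are incompressible in $V'$. They are also incompressible in $E(V')$, by Corollary \ref{cor:genustwo}. So they are $\pi_1$-injective in the exterior of $\beta'$, whose fundamental group is $\Z$. This is absurd.

Hence $\phi$ extends over the $2$-handles to a homeomorphism $E(L)\to E(L')$, where $L'=U_1'\cup U_2'$ is $V'$ cut along the disk bounded by $\beta'$. The extension takes $\tau$ to the corresponding arc $\tau'$. It takes a splitting sphere of $L$ to one of $L'$, and so induces homeomorphisms $E(U_i)\to E(U_i')$. If $U_i$ is knotted, the meridian goes to the meridian by \cite{GL}. If $U_i$ is unknotted, the longitude goes to the longitude, so the meridian goes to the meridian after composing with a power of $t_i$. Thus some $\phi\circ t_1^{-k_1}t_2^{-k_2}$ extends to $\sphere$. It carries $L\cup t_2^{k_2}t_1^{k_1}(\tau)$ to $L'\cup\tau'$.
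\end{proof}

\section{Symmetry of $P_n$-decomposable handlebody-knots}\label{sec:symmetry}

In this section $E(V)$ is $\partial$-irreducible and $V$ has a $P_n$-sphere with $n$ odd. By Corollary \ref{cor:factors}, $\Sym$ acts on the tree of splitting disks. Let $e\geq 2$ be the number of its ends.

\subsection{Known results}
We use two standard facts. First, a mapping class of finite order of $E(V)$ is represented by a periodic homeomorphism. As in \cite{BPW}, this follows from the realization theorem for Haken manifolds that are not Seifert fibered \cite{Zim}, together with \cite[Theorem 7.1]{Wal}. Second, if a finite group acts on a reducible $3$-manifold, then there is an essential sphere that is equal to or disjoint from each of its translates \cite{Dun}.

We also note that restriction to $E(V)$ is injective on $\Sym$. This is because a homeomorphism of a handlebody that fixes the boundary is isotopic to the identity relative to the boundary.

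\subsection{Symmetries of finite order}

\begin{lemma}\label{lm:free}
Let $[f]\in\pSym$ have finite order. If $[f]$ preserves a splitting disk and each of its two sides, then $[f]$ is trivial.
\end{lemma}
\begin{proof}
Suppose not, and let $h$ be a periodic homeomorphism of $M=E(V)$ isotopic to $f|_M$. Then $h$ is non-trivial and orientation-preserving, so its fixed set has dimension at most one. Represent the boundary $\beta$ of the splitting disk by a geodesic in an $h$-invariant hyperbolic metric on $\partial M$. Then $h$ preserves $\beta$ and its sides, and so acts near $\beta$ as a rotation. Extend $h$ over $M[\beta]$ by rotating the $2$-handle about its cocore $\tau$. The arc $\tau$ is fixed pointwise and joins the two components of $\partial M[\beta]$.

The manifold $M[\beta]$ is the exterior of a split two-component handlebody-link. It therefore contains an essential sphere $S$ that is equal to or disjoint from $h(S)$. Every essential sphere separates the two boundary components, so $S$ meets $\tau$, and hence $h(S)=S$. Since $h$ preserves each side of $S$, it acts on $S$ as a non-trivial rotation, with exactly two fixed points. So $S$ meets $\tau$ in at most two points, and it does so transversely because it is invariant under the rotation about $\tau$. The number of these points is odd, so it is one. Then $\beta$ bounds a disk in $M$, contradicting $\partial$-irreducibility.
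\end{proof}

\begin{theorem}\label{thm:symmetry}
Every finite subgroup of $\pSym$ acts freely on the ends, so its order divides $e$. If $g=2$, then every finite subgroup of $\Sym$ embeds in $\Z_2\oplus\Z_2$. If moreover $E(V)$ is atoroidal, then $\Sym$ itself embeds in $\Z_2\oplus\Z_2$.
\end{theorem}
\begin{proof}
A mapping class that fixes an end preserves the splitting disk adjacent to that end, together with its sides. So the first assertion follows from Lemma \ref{lm:free}.

If $g=2$, then $e=2$. The actions on the orientation of $\sphere$ and on the two ends define a homomorphism $\Sym\to\Z_2\oplus\Z_2$, which is injective on finite subgroups by Lemma \ref{lm:free}. If $E(V)$ is also atoroidal, then $\Sym$ is finite by Funayoshi-Koda \cite{FK}.
\end{proof}

\end{document}
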